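\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Hausdorff dimension of intersections in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie group $G$ act transitively on a manifold $M$, and let $2d$ be the least dimension of a coadjoint orbit through a non-zero covector of $M$. We prove that if the Hausdorff codimensions of two Borel sets $A,B\subset M$ add up to less than $d$, then $A\cap gB\neq\emptyset$ for positively many $g\in G$, and we bound the dimension of these intersections from below. The threshold is sharp for all Grassmannians and flag manifolds of $SL_n(\R)$ and $SL_n(\C)$, and for the similarities of the first Heisenberg group. We also find the sharp codimension condition for the product of two subsets of $SL_n(\R)$ or $SL_n(\C)$ to have positive Haar measure.
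\end{abstract}

\maketitle

\section{Introduction}

Suppose that a Lie group $G$ acts transitively on a manifold $M$ of dimension $m$, and that $A,B\subset M$ are Borel sets. Write $\dim$ for Hausdorff dimension, $\codim A=m-\dim A$ and
$$\sigma=\codim A+\codim B.$$
How small must $\sigma$ be to ensure that $A\cap gB\neq\emptyset$ for positively many $g\in G$, that is, for all $g$ in a set of positive Haar measure? How large are these intersections? For submanifolds, Sard's theorem shows that almost every non-empty intersection has codimension $\sigma$. The algebraic version of this is Kleiman's transversality theorem \cite{Kl}. For general sets the group matters: there is a compact subset of the line of dimension $1$ which misses almost all of its translates.

We prove an intersection theorem for every homogeneous space. It involves two integers $0\leq d_0\leq d\leq m$ which are computed from the Lie algebra. The number $d_0$ is the least dimension of an orbit of the stabilizer of a point on the non-zero covectors at that point. The number $2d$ is the least dimension of a coadjoint orbit of $G$ through such a covector. Theorem \ref{thmP} says that if $\sigma<d$ and $\e>0$, then $\dim A\cap gB\geq D(\sigma)-\e$ for positively many $g$, where
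\begin{equation}\label{D}
D(\sigma)=\begin{cases} m-\sigma, & \sigma<d_0,\\[2pt] (m-d_0)\dfrac{d-\sigma}{d-d_0}, & d_0\leq\sigma<d.\end{cases}
\end{equation}
In the first range Theorem \ref{thmG} gives an exact formula, valid for arbitrary Borel subsets of $M\times M$ in place of $A\times B$. The second range is special to product sets. In Theorem \ref{thmU} we show that the union $\Theta B$ of the sets $gB$, $g\in\Theta\subset G$, has positive measure when $\codim\Theta+\codim B<d$.

These results settle the question in several classical cases.
\begin{itemize}
\item On every Grassmannian and every flag manifold of $SL_n(\R)$ the exact threshold for $\sigma$ is $n-1$. For $SL_n(\C)$ it is $2(n-1)$. On Grassmannians the intersections have the expected dimension all the way up to the threshold.
\item On the manifold of flags in $\R^3$, and on the first Heisenberg group with its similarities, the best possible lower bound is $\min\{3-\sigma,4-2\sigma\}$, $\sigma<2$. So the expected dimension $m-\sigma$ can fail, and both parts of \eqref{D} are needed.
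\item If $A,B\subset SL_n(\R)$ and $\codim A+\codim B<n-1$, then $AB$ has positive Haar measure. The number $n-1$ cannot be increased.
\item For connected $G$, some positive threshold exists if and only if $\g=\h+[\g,\g]$, where $\g$ and $\h$ are the Lie algebras of $G$ and of a stabilizer.
\end{itemize}
The number $n-1$ also governs the intersections of subvarieties of complex flag manifolds, see \cite{MOS}.

The earlier results known to us concern $M=\R^n$. Kahane \cite{Ka} and Mattila \cite{M1} obtained the dimension $n-\sigma$ for similarities whenever $\sigma<n$. Kahane allowed any closed linear group which is transitive outside the origin; this corresponds to $d_0=m$. For rigid motions Mattila \cite{M2} assumed that one of the sets has dimension greater than $(n+1)/2$. In \cite{M5}, which is our starting point, he treated general subsets of $\R^{2n}$ of codimension less than $n-1$ and showed that product sets behave better. Following the planar work \cite{PST}, Mattila, Pham, Shen and Tran \cite{MPST} recently reached the full range $\sigma<n$ for rigid motions. In all these theorems the stabilizer can turn any direction into any other, which is false in most homogeneous spaces.

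Theorem \ref{thmG} follows from a standard oscillatory integral estimate. Fourier integral operators were applied to intersections in \cite{EIT}, and we pass from $L^2$ estimates to dimension by localizing to cubes, as in \cite{M6}. The main new tool is Proposition \ref{key}: the matrix coefficients of the natural representation of $G$ on $L^2(M)$ gain almost $d/2$ derivatives in $L^2_{\rm loc}(G)$. This is a continuous form of the mixing inequality for quasirandom finite groups \cite{G}. For a compact group acting on itself such an estimate comes from Schur orthogonality and Weyl's dimension formula, and de Saxc\'e \cite{dS} used representations of compact groups to study Hausdorff dimension. For non-compact simple groups a mixing inequality with an unspecified exponent is proved in \cite{BISG}. We obtain the exponent $d$ for all Lie groups by localizing functions of frequency $R$ to balls of radius $R^{1/2}$ in $\g^*$. This idea comes from the quantitative orbit method of Nelson and Venkatesh \cite{NV}, although we need none of their operator calculus.

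We do not find the exact threshold for every homogeneous space. In particular, for rigid motions $d=n-1$, so there our theorem is weaker than that of \cite{MPST}. Some remaining questions are collected in the last section.

\section{Preliminaries}

Throughout, $G$ is a second countable Lie group of dimension $N$, with Lie algebra $\g$ and left Haar measure $dg$. It acts smoothly and transitively on a manifold $M$ of dimension $m\geq1$. Fix $o\in M$. Let $H$ be its stabilizer, $\h$ the Lie algebra of $H$, and $\h^\perp\subset\g^*$ the annihilator of $\h$. Hausdorff dimension is computed in any Riemannian metric, and codimension is taken relative to the ambient manifold.

For $\xi\in\g^*$ put $\omega_\xi(X,Y)=\xi([X,Y])$. The rank of this alternating form is the dimension of the coadjoint orbit of $\xi$, and we denote it by $2d(\xi)$. For $\xi\in\h^\perp$ let $d_0(\xi)$ be the dimension of the $H$-orbit of $\xi$, which is the rank of $\omega_\xi$ on $\h\times\g$. Define
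$$d=\min_{\xi\in\h^\perp\setminus\{0\}}d(\xi),\qquad d_0=\min_{\xi\in\h^\perp\setminus\{0\}}d_0(\xi).$$
A covector $\zeta$ at $x\in M$ determines $\Xi(x,\zeta)\in\g^*$ by
$$\Xi(x,\zeta)(X)=\zeta\Big(\frac{d}{dt}\Big|_{t=0}\exp(tX)x\Big).$$
The map $\Xi(o,\cdot)$ identifies $T_o^*M$ with $\h^\perp$, equivariantly for $H$. In general $\Xi(x,\zeta)$ is conjugate to an element of $\h^\perp$, so
\begin{equation}\label{moment}
d(\Xi(x,\zeta))\geq d\quad\text{whenever }\zeta\neq0.
\end{equation}

\begin{lm}\label{numbers}
We have $d_0\leq d\leq m$. Moreover, $d>0$ if and only if $\g=\h+[\g,\g]$.
\end{lm}

\begin{proof}
Let $\xi\in\h^\perp$. The quotient of $\g$ by the kernel of $\omega_\xi$ is a symplectic space of dimension $2d(\xi)$. The image of $\h$ in it has dimension $d_0(\xi)$, and it is isotropic because $[\h,\h]\subset\h$. Its codimension is at most $m$. Hence $d_0(\xi)\leq d(\xi)\leq 2d(\xi)-d_0(\xi)\leq m$. Finally, $d(\xi)=0$ exactly when $\xi$ vanishes on $[\g,\g]$.
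\end{proof}

We write $a\lesssim b$ if $a\leq Cb$ with a constant $C$ independent of the scales involved. Let $\mathcal M(E)$ be the set of non-zero finite Borel measures with compact support in $E$. In $\R^n$ we use the Fourier transform $\widehat\mu(\zeta)=\int e^{-2\pi ix\cdot\zeta}\,d\mu x$ and the Sobolev norms $\|v\|_{(s)}^2=\int(1+|\zeta|)^{2s}|\widehat v(\zeta)|^2\,d\zeta$. The half-open dyadic cubes of side $2^{-j}$ form the family $\mathcal D_j$, and $\mu_Q$ is the restriction of $\mu$ to $Q$.

A measure is \emph{$s$-Frostman} if $\mu(B(x,r))\leq r^s$ for all balls. A non-empty Borel set $E$ carries such a measure in $\mathcal M(E)$ for $s=0$ and for every $0<s<\dim E$. Conversely, for $\mu\in\mathcal M(\R^n)$ and $u>0$,
\begin{equation}\label{energy}
\sum_{j\geq0}2^{ju}\sum_{Q\in\mathcal D_j}\mu(Q)^2<\infty\quad\Longrightarrow\quad\dim\spt\mu\geq u,
\end{equation}
since the hypothesis makes the $u$-energy of $\mu$ finite. See \cite[Chapter 2]{M4} for these facts.

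\begin{lm}\label{frost}
If $\mu\in\mathcal M(\R^n)$ is $s$-Frostman, $0\leq s\leq n$, then for $R\geq1$,
$$\int(1+|\zeta|/R)^{-n-1}|\widehat\mu(\zeta)|^2\,d\zeta\lesssim R^{n-s}\mu(\R^n).$$
\end{lm}

\begin{proof}
We have $\int e^{-\pi|\zeta/R|^2}|\widehat\mu|^2\,d\zeta=R^n\iint e^{-\pi R^2|x-y|^2}\,d\mu x\,d\mu y\lesssim R^{n-s}\mu(\R^n)$. Apply this with $2^iR$ in place of $R$, multiply by $2^{-i(n+1)}$ and sum over $i\geq0$.
\end{proof}

The next lemma is H\"ormander's theorem \cite{H} when $p=q=l$. The general case follows by a partition of unity and freezing all but $l$ variables on each side.

\begin{lm}\label{horm}
Let $\Phi$ and $a$ be smooth on $\R^p\times\R^q$, with $\Phi$ real and $a$ supported in a compact set on which the matrix $(\partial^2\Phi/\partial z_i\partial z'_j)$ has rank at least $l$. Then for $R\geq1$,
$$\Big\|\int e^{2\pi iR\Phi(z,z')}a(z,z')f(z')\,dz'\Big\|_{L^2(dz)}\lesssim R^{-l/2}\|f\|_2.$$
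The constant is uniform if $\Phi$ and $a$ depend smoothly on a parameter in a compact set and the hypotheses hold for all its values.
\end{lm}

We now introduce the operator which measures intersections. Identify a neighbourhood of $o$ with an open subset of $\R^m$, with $o=0$. Fix a smooth positive measure on $M$ which is Lebesgue measure in this chart, and let $J(g,y)$ be the Jacobian of $g$ at $y$. Choose a smooth map $s$ from a neighbourhood of $0$ to $G$ with $s(0)=1$ and $s(x)o=x$. Choose also a local parametrization $h(w)$, $w\in\R^{N-m}$, of $H$ with $h(0)=1$. The element
$$g(x,y,w)=s(x)h(w)s(y)^{-1}$$
maps $y$ to $x$. The map $(x,y,w)\mapsto(g(x,y,w),y)$ gives coordinates on $G\times M$ near $(1,o)$.

A small number $\e_0>0$, depending only on these choices, will be fixed in Proposition \ref{local}. Take $\chi\in C_c^\infty(G)$ with $0\leq\chi\leq1$, $\chi(g^{-1})=\chi(g)$ and $\chi=1$ near $1$, and take an open ball $U$ centred at $0$. We make $\spt\chi$ and then $U$ so small that all points of $\spt\chi\times\overline U$ have coordinates of norm less than $\e_0$, and that $\chi(g(x,y,0))=1$ for $x,y\in U$. For $K\in C_c^\infty(U\times U)$ define
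$$TK(g)=\chi(g)\int K(gy,y)J(g,y)^{1/2}\,dy.$$
A change of variables gives the symmetry
\begin{equation}\label{sym}
TK(g^{-1})=TK^*(g),\qquad\text{where }K^*(x,y)=K(y,x).
\end{equation}
In the coordinates $(x,y,w)$ the measure $\chi J^{1/2}\,dg\,dy$ has a smooth density $\Psi\geq0$, with $\Psi(x,y,0)>0$ for $x,y\in U$. Thus $TK\,dg$ is the image of $\Psi K\,dx\,dy\,dw$ under $g(\cdot)$. For a measure $\lambda$ with compact support in $U\times U$ we accordingly let $T\lambda$ be the image of $\Psi\,d\lambda(x,y)\,dw$ under $g(\cdot)$. This extension is weakly continuous.

For $F\subset M\times M$ and $g\in G$ set
$$F_g=\{y\in M:(gy,y)\in F\}.$$
Note that $g$ maps $(A\times B)_g$ onto $A\cap gB$.

\begin{pr}\label{slices}
Let $\lambda\in\mathcal M(U\times U)$ and $u>0$. Suppose that for all large $j$ and all $Q\in\mathcal D_j$ the measure $T\lambda_Q$ has an $L^2$ density, with
\begin{equation}\label{goal}
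\|T\lambda_Q\|_2^2\lesssim2^{-ju}\lambda(Q).
\end{equation}
Then $\dim(\spt\lambda)_g\geq u$ for positively many $g$.
\end{pr}

\begin{proof}
The measure $T\lambda=\sum_QT\lambda_Q$ is non-zero and absolutely continuous. Disintegrate $\Psi\,d\lambda\,dw$ over $g=g(x,y,w)$ with respect to $dg$. We get measures $\lambda_g$ supported in $\spt\lambda\cap\{(gy,y):y\in \overline U\}$ such that $\lambda_g(Q)=T\lambda_Q(g)$ for almost all $g$ and all dyadic $Q$. In particular, $\lambda_g\neq0$ for positively many $g$. By \eqref{goal}, $\int\sum_{Q\in\mathcal D_j}\lambda_g(Q)^2\,dg\lesssim2^{-ju}$. So for almost all $g$ the series in \eqref{energy} converges for $\lambda_g$ and every exponent less than $u$. Since $(gy,y)\mapsto y$ is bi-Lipschitz, the claim follows.
\end{proof}

\section{General sets}

\begin{thm}\label{thmG}
Let $F\subset M\times M$ be a Borel set.
\begin{itemize}
\item[(1)] For almost all $g\in G$, $\dim F_g\leq\max\{0,\dim F-m\}$.
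\item[(2)] If $\codim F<d_0$ and $\e>0$, then $\dim F_g\geq\dim F-m-\e$ for positively many $g\in G$.
\end{itemize}
\end{thm}

The proof rests on a smoothing estimate for $T$ which is uniform on small balls.

\begin{pr}\label{local}
Let $\alpha_0<d_0$. If $\e_0$ is small enough, $x_0,y_0\in U$, $0<\rho\leq\e_0$, and $K\in C_c^\infty(U\times U)$ is supported in $B(x_0,\rho)\times B(y_0,\rho)$, then
$$\|TK\|_2^2\lesssim\rho^m\iint(1+\rho|\xi|)^{-\alpha_0}|\widehat K(\xi,\eta)|^2\,d\xi\,d\eta.$$
The same holds with the weight $(1+\rho|\eta|)^{-\alpha_0}$. The choice of $\e_0$ does not depend on $\alpha_0$.
\end{pr}

\begin{proof}
By \eqref{sym} it is enough to prove the first estimate. Write $g=g(x_0+\rho v,y_0,w)$, so that $dg$ is comparable to $\rho^m\,dv\,dw$. If $TK(g)\neq0$, then $|w|<\e_0$, and $|v|\leq3$ because $g$ is $2$-Lipschitz near $0$. Put $K'(x,y)=K(x_0+\rho x,y_0+\rho y)$. Then $TK(g)=\rho^mSK'(v,w)$, where
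$$SK'(v,w)=\int K'(\Gamma(v,w,y),y)\,a(v,w,y)\,dy,$$
$$\Gamma(v,w,y)=\frac{g(y_0+\rho y)-x_0}{\rho}=v+\int_0^1Dg(y_0+t\rho y)y\,dt,$$
and $a$ is $\chi J^{1/2}$ multiplied by fixed cut-off functions in $v$ and $y$. Both $\Gamma$ and $a$ are smooth in all the variables and in the parameters $x_0,y_0,\rho$, including at $\rho=0$. After rescaling, the claim becomes
\begin{equation}\label{rescaled}
\|SK'\|_2^2\lesssim\iint(1+|\xi|)^{-\alpha_0}|\widehat{K'}(\xi,\eta)|^2\,d\xi\,d\eta.
\end{equation}

Make a Littlewood--Paley decomposition $K'=\sum_RK_R$ in the first variable, $R=1,2,4,\dots$. Bernstein's inequality gives $\|SK_1\|_2\lesssim\|K_1\|_2$. For $R>1$, let $f(\zeta,y)$ be the Fourier transform of $K_R(\cdot,y)$ at $R\zeta$. Then $f$ is supported where $1/2\leq|\zeta|\leq2$, $\|f\|_2=R^{-m/2}\|K_R\|_2$, and
$$SK_R(v,w)=R^m\iint e^{2\pi iR\zeta\cdot\Gamma(v,w,y)}a(v,w,y)f(\zeta,y)\,d\zeta\,dy.$$
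When $x_0=y_0=0$ and $\rho=0$ we have $\Gamma=v+L(w)y$, where $L(w)$ is the derivative of $h(w)$ at $o$. The matrix of mixed derivatives of $\zeta\cdot\Gamma$, with rows indexed by $(v,w)$ and columns by $(\zeta,y)$, is then
$$\begin{pmatrix}I&0\\ *&\partial_w(L(w)^{T}\zeta)\end{pmatrix}.$$
The map $w\mapsto L(w)^T\zeta$ traces out the $H$-orbit of the covector $\zeta$, so this matrix has rank at least $m+d_0$ for $\zeta\neq0$. The variables $v,y,\zeta$ stay in a fixed compact set with $\zeta\neq0$. Hence we can fix $\e_0$ so that the rank is at least $m+d_0$ for $|x_0|,|y_0|,\rho,|w|\leq\e_0$. Lemma \ref{horm} now gives
$$\|SK_R\|_2\lesssim R^mR^{-(m+d_0)/2}R^{-m/2}\|K_R\|_2=R^{-d_0/2}\|K_R\|_2.$$
Summing over $R$ with the Cauchy--Schwarz inequality we get \eqref{rescaled}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}]
The map $(g,y)\mapsto(gy,y)$ is a submersion with fibres of dimension $N-m$. So the preimage of $F$ has dimension at most $\dim F+N-m$. The sets $F_g$ are its slices over the points of $G$, and (1) follows from the slicing inequality \cite[Theorem 7.7]{M3}.

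For (2), cover $M\times M$ by countably many sets $g_1U\times g_2U$. Replacing $F$ by $(g_1^{-1}\times g_2^{-1})F$ replaces $F_g$ by $g_2^{-1}F_{g_1gg_2^{-1}}$. We may therefore assume that there is a $(2m-\sigma)$-Frostman measure $\lambda\in\mathcal M(F\cap(U\times U))$, where $\sigma$ is as close to $\codim F$ as we wish.

Choose $\f\in C_c^\infty(\R^m)$ with $\widehat\f(\zeta)=1+O(|\zeta|^m)$ near $0$. Put $\f_k(x)=2^{km}\f(2^kx)$ and $\psi_k=\f_k-\f_{k-1}$. Then $\widehat{\psi_k}$ vanishes to order $m$ at $0$ and decays rapidly beyond $2^k$. Hence, for $|\alpha|\leq m$, $2^k\rho\geq1$ and any $l$,
\begin{equation}\label{weight}
(1+\rho|\zeta|)^{-\alpha}|\widehat{\psi_k}(\zeta)|^2\lesssim(2^k\rho)^{-\alpha}(1+2^{-k}|\zeta|)^{-l}.
\end{equation}
For a cube $Q\in\mathcal D_j$ in $\R^{2m}$ we have the telescoping series $\lambda_Q=\sum_{k\geq j}K_{Q,k}$, weakly convergent, where
\begin{equation}\label{pieces}
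K_{Q,j}=(\f_j\otimes\f_j)*\lambda_Q,\qquad K_{Q,k}=(\psi_k\otimes\f_k+\f_{k-1}\otimes\psi_k)*\lambda_Q,\quad k>j.
\end{equation}
For large $j$ these functions are supported in $U\times U$ and in a product of two balls of radius $\rho=C2^{-j}$. Apply Proposition \ref{local} to $K_{Q,j}$ and to each of the two terms of $K_{Q,k}$, putting the weight on the variable in which $\psi_k$ acts. By \eqref{weight} and Lemma \ref{frost} we get, for $-1\leq\alpha_0<d_0$,
\begin{equation}\label{first}
\|TK_{Q,k}\|_2^2\lesssim2^{-jm}\,2^{-(k-j)\alpha_0}\,2^{k\sigma}\lambda(Q),\qquad k\geq j.
\end{equation}
This much holds for any value of $\sigma$. Under the hypothesis of (2) we can arrange $\sigma<\alpha_0<d_0$. Then $\sum_kTK_{Q,k}$ converges in $L^2$ and \eqref{goal} holds with $u=m-\sigma>0$. Proposition \ref{slices} completes the proof.
\end{proof}

\subsection{Sharpness}
From now on $\K$ is $\R$ or $\C$, $\kappa=\dim_\R\K$, and $n\geq2$. Dimensions are real unless we say otherwise.

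\begin{cor}\label{grass}
Let $G=SL_n(\K)$ act on the Grassmannian $M$ of $k$-planes in $\K^n$, $1\leq k\leq n-1$. If $A,B\subset M$ are Borel sets and $\codim(A\times B)<\kappa(n-1)$, then
$$\operatorname*{ess\,sup}_{g\in G}\ \dim A\cap gB=\dim(A\times B)-\dim M.$$
On the other hand, there are compact sets with $\codim A+\codim B=\kappa(n-1)$ and $A\cap gB=\emptyset$ for almost all $g$.
\end{cor}

\begin{proof}
The covectors at a plane $V$ are the linear maps $\K^n/V\to V$. The orbit of a map of rank $i$ is open in the manifold of such maps, which has dimension $\kappa\, i(n-i)$. So $d_0=\kappa(n-1)$, and the formula follows from Theorem \ref{thmG}.

For the example, fix a $2$-plane $L$ and a hyperplane $W$ in $\K^n$. Take a compact set $E$ in the projective line $\mathbb P(L)$ with measure zero and dimension $\kappa$. Let
$$A=\{V:V\supset\ell\text{ for some }\ell\in E\},\qquad B=\{V:V\subset W\}.$$
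Then $\codim B=\kappa k$. The planes which meet $L$ in a line form a manifold of codimension $\kappa(n-k-1)$, and $V\mapsto V\cap L$ is a submersion on it. Hence $\codim A=\kappa(n-k-1)$. If $A\cap gB\neq\emptyset$, then $gW$ contains a line of $E$. But for almost all $g$ the space $gW\cap L$ is a line which does not belong to $E$.
\end{proof}

The number $d_0$ in Theorem \ref{thmG} cannot in general be replaced by $d$. If $G$ acts on itself by left translations, then $d_0=0$. The set $F=\{(x,y):xy^{-1}\in E\}$, with $E$ a null set of full dimension, has codimension zero, and $F_g=\emptyset$ for almost all $g$.

\section{Product sets}

For product sets the threshold rises from $d_0$ to $d$. Recall the function $D$ from \eqref{D}.

\begin{thm}\label{thmP}
Let $A,B\subset M$ be Borel sets with $\sigma=\codim A+\codim B<d$. Then for every $\e>0$,
$$A\cap gB\neq\emptyset\quad\text{and}\quad\dim A\cap gB\geq D(\sigma)-\e$$
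for positively many $g\in G$.
\end{thm}

\begin{thm}\label{thmU}
Let $\Theta\subset G$ and $B\subset M$ be non-empty Borel sets, and put $\sigma=\codim\Theta+\codim B$ and $\Theta B=\{gy:g\in\Theta,\ y\in B\}$.
\begin{itemize}
\item[(1)] If $\sigma<d$, then $\Theta B$ has positive measure.
\item[(2)] If $\sigma\geq d$, then $\codim\Theta B\leq\sigma-d$.
\end{itemize}
\end{thm}

Let $\pi$ be the unitary representation of $G$ on $L^2(M)$ given by
$$\pi(g)v(x)=J(g^{-1},x)^{1/2}v(g^{-1}x).$$
For $u,v\in C_c^\infty(U)$ we have $T(\overline u\otimes v)(g)=\chi(g)\langle\pi(g)v,u\rangle$. Both theorems will be deduced from the following estimate.

\begin{pr}\label{key}
Let $\mathcal K\subset G$ be compact and $\alpha<d$. Then for $u\in L^2(M)$ and $v\in C_c^\infty(U)$,
$$\int_{\mathcal K}|\langle\pi(g)v,u\rangle|^2\,dg\lesssim\|u\|_2^2\,\|v\|_{(-\alpha/2)}^2.$$
\end{pr}

\begin{proof}
Take a smooth function $\chi_0$ with compact support in the chart and $\chi_0=1$ on $U$. Write $v=\sum_R\chi_0v_R$, where $v=\sum_Rv_R$ is a Littlewood--Paley decomposition. Thus $\widehat{v_R}$ is supported in $\{R/2\leq|\zeta|\leq2R\}$ for $R>1$. Fix $R$, normalize $\|v_R\|_2=\|u\|_2=1$, and put
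$$f=\chi_0v_R,\qquad c(g)=\langle\pi(g)f,u\rangle.$$
By the Cauchy--Schwarz inequality it suffices to prove, for every $\e>0$, that
\begin{equation}\label{dyadic}
\int_{\mathcal K}|c(g)|^2\,dg\lesssim R^{-d+2d\e}.
\end{equation}
We may assume that $R$ is large.

\emph{Step 1: a windowed Fourier transform.} Fix a Euclidean structure on $\g$, and let $r=R^{-1/2}$. Take a real $\phi\in C_c^\infty(\g)$, supported in the unit ball, with $\int\phi^2=1$. Put $\phi_r(X)=r^{-N/2}\phi(X/r)$. For $w\in L^2(M)$ and $\xi\in\g^*$ define
$$Ww(\xi)=\int_\g\phi_r(X)e^{-2\pi i\xi(X)}\pi(\exp X)w\,dX\in L^2(M).$$
Since $\pi$ is unitary, Plancherel's theorem for vector valued functions gives
\begin{equation}\label{planch}
\int_{\g^*}\|Ww(\xi)\|_2^2\,d\xi=\|w\|_2^2.
\end{equation}
For $g\in G$ consider the function
$$P_g(X,Y)=\phi_r(X)\phi_r(Y)\,c(\exp(-X)\,g\exp Y)$$
on $\g\times\g$ and its Fourier transform, which we write as
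$$\widetilde P_g(\xi,\eta)=\iint P_g(X,Y)e^{2\pi i(\xi(X)-\eta(Y))}\,dX\,dY=\langle\pi(g)Wf(\eta),Wu(\xi)\rangle.$$
In particular,
\begin{equation}\label{CS}
|\widetilde P_g(\xi,\eta)|\leq\|Wu(\xi)\|_2\,\|Wf(\eta)\|_2.
\end{equation}
Let $\mathcal K'$ be a compact set containing $\exp(X)\mathcal K\exp(-Y)$ for all $|X|,|Y|\leq1$. These translations distort Haar measure by a bounded factor. Hence
\begin{equation}\label{start}
\int_{\mathcal K}|c|^2\,dg\lesssim\int_{\mathcal K'}\|P_g\|_2^2\,dg=\int_{\mathcal K'}\iint|\widetilde P_g(\xi,\eta)|^2\,d\xi\,d\eta\,dg.
\end{equation}

\emph{Step 2: $Wf$ is concentrated on large orbits.} Let $S$ be a compact neighbourhood of $\spt\chi_0$ in the chart, and
$$\Omega_0=\{-\Xi(x,\zeta):x\in S,\ 1/2\leq|\zeta|\leq2\}.$$
By \eqref{moment} and the lower semicontinuity of rank, $\Omega_0$ has a compact neighbourhood $\Omega$ on which $d(\eta)\geq d$. The function $Wf(\eta)$ is supported in $S$, and its value at $x\in S$ is
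$$\int\widehat{v_R}(\zeta)\int e^{2\pi i(\zeta\cdot\exp(-Y)x-\eta(Y))}\phi_r(Y)\,b(x,Y)\,dY\,d\zeta,$$
where $b$ is a fixed smooth function. The gradient of the phase in $Y$ is $-\Xi(x,\zeta)-\eta+O(rR)$. If $\eta\notin R\Omega$, its length is $\gtrsim R+|\eta|$. In the variable $Y/r$ the phase then has gradient of length $\gtrsim r(R+|\eta|)\geq(R+|\eta|)^{1/2}$, while its higher derivatives are $O(r^2R)=O(1)$. We integrate by parts repeatedly and use $\|\widehat{v_R}\|_1\lesssim R^{m/2}$. This gives, for every $l$,
\begin{equation}\label{offcone}
\|Wf(\eta)\|_2\lesssim(R+|\eta|)^{-l},\qquad\eta\notin R\Omega.
\end{equation}

\emph{Step 3: the two frequencies are almost conjugate.} Let $g\in\mathcal K'$. With $X=\Ad(g)X'$ we have
$$\exp(-X)\,g\exp Y=g\exp\beta(X',Y),\qquad\beta(X',Y)=\log(\exp(-X')\exp Y).$$
On the support of $P_g$ both $|X'|$ and $|Y|$ are $O(r)$. The derivatives of $f$ of order $i$ are $O(R^i)$ in $L^2$. So the same is true, uniformly near $Z=0$, of the derivatives of order $i$ of
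$$c_g(Z)=c(g\exp Z)=\langle\pi(\exp Z)f,\pi(g^{-1})u\rangle.$$

For a unit vector $V\in\g$ let $\partial$ denote the derivative in the direction $(\Ad(g)V,V)$ on $\g\times\g$. In the variables $(X',Y)$ this is the direction $(V,V)$. It is tangent to the diagonal, and $\beta$ vanishes on the diagonal. Therefore every $\partial^i\beta$ vanishes there too, and so it is $O(r)$ on the support of $P_g$. By the chain rule,
$$|\partial^l(c_g\circ\beta)|\lesssim\sum_{i\leq l}R^ir^i\lesssim R^{l/2}.$$
A derivative falling on $\phi_r$ also costs $r^{-1}=R^{1/2}$. Hence $\|\partial^lP_g\|_2\lesssim R^{l/2}$. Let $V$ run through an orthonormal basis. Plancherel's theorem gives, for every $l$,
\begin{equation}\label{conj}
\iint|\xi\circ\Ad(g)-\eta|^{2l}\,|\widetilde P_g(\xi,\eta)|^2\,d\xi\,d\eta\lesssim R^l.
\end{equation}

\emph{Step 4: averaging over $g$.} Return to \eqref{start}. The region where $\eta\notin R\Omega$ contributes $O(R^{-d})$, by \eqref{planch}, \eqref{CS} and \eqref{offcone}. So does the region where $|\xi\circ\Ad(g)-\eta|>R^{1/2+\e}$, by \eqref{conj} with $l$ large. By \eqref{CS} and Fubini's theorem the rest is at most
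\begin{equation}\label{main}
\int_{R\Omega}\int_{\g^*}\|Wu(\xi)\|_2^2\,\|Wf(\eta)\|_2^2\,|\mathcal K(\xi,\eta)|\,d\xi\,d\eta,
\end{equation}
where $|\cdot|$ denotes Haar measure and
$$\mathcal K(\xi,\eta)=\{g\in\mathcal K':|\xi\circ\Ad(g)-\eta|\leq R^{1/2+\e}\}.$$
For $\eta'\in\Omega$ the orbit map $g\mapsto\eta'\circ\Ad(g^{-1})$ has rank $2d(\eta')\geq2d$ everywhere. By the implicit function theorem and the compactness of $\Omega\times\mathcal K'$, the preimage in $\mathcal K'$ of any ball of radius $t$ has measure $\lesssim t^{2d}$, uniformly in $\eta'$. For $\eta'=\eta/R$ this map sends $\mathcal K(\xi,\eta)$ into a ball of radius $CR^{-1/2+\e}$ about $\xi/R$. Thus $|\mathcal K(\xi,\eta)|\lesssim R^{-d+2d\e}$. Inserting this in \eqref{main} and using \eqref{planch} we obtain \eqref{dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
If $\sigma<d_0$, apply Theorem \ref{thmG} and the inequality $\dim(A\times B)\geq\dim A+\dim B$. So assume that $d_0\leq\sigma<d$. As before, we may move $A$ and $B$ by elements of $G$ and suppose that there are $\mu\in\mathcal M(A\cap U)$ and $\nu\in\mathcal M(B\cap U)$ which are $(m-b_1)$-Frostman and $(m-b_2)$-Frostman. Here $b_1+b_2$ is slightly larger than $\sigma$. Since $D$ is continuous, we may rename $\sigma=b_1+b_2<d$.

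Let $\lambda=\mu\times\nu$, and let $Q=Q_1\times Q_2\in\mathcal D_j$. For $k>j$ the function in \eqref{pieces} is
$$K_{Q,k}=(\psi_k*\mu_{Q_1})\otimes(\f_k*\nu_{Q_2})+(\f_{k-1}*\mu_{Q_1})\otimes(\psi_k*\nu_{Q_2}).$$
Let $0<\alpha<d$. By Lemma \ref{frost} and \eqref{weight} with $\rho=1$,
$$\|\f_{k-1}*\mu_{Q_1}\|_2^2\lesssim2^{kb_1}\mu(Q_1),\qquad\|\psi_k*\nu_{Q_2}\|_{(-\alpha/2)}^2\lesssim2^{-k\alpha}2^{kb_2}\nu(Q_2),$$
and similarly for the other two factors. So Proposition \ref{key} and \eqref{sym} give
\begin{equation}\label{second}
\|TK_{Q,k}\|_2^2\lesssim2^{-k\alpha}\,2^{k\sigma}\lambda(Q),\qquad k>j.
\end{equation}

Fix $t$ with $(\sigma-d_0)/(d-d_0)<t<1$. Choose $\alpha_0<d_0$ and $\alpha<d$ so that $(1-t)\alpha_0+t\alpha>\sigma$. The geometric mean of \eqref{first} and \eqref{second} with weights $1-t$ and $t$ is
$$\|TK_{Q,k}\|_2^2\lesssim2^{-j(m-\alpha_0)(1-t)}\,2^{-k((1-t)\alpha_0+t\alpha-\sigma)}\lambda(Q),\qquad k>j.$$
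The square roots of these bounds are summable in $k$. For $k=j$, \eqref{first} gives the bound $2^{-j(m-\sigma)}\lambda(Q)$, and $m-\sigma\geq(m-d_0)(1-t)$ because $d\leq m$. Thus \eqref{goal} holds with $u=(m-d_0)(1-t)>0$. This is as close to $D(\sigma)$ as we wish, and Proposition \ref{slices} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
We may replace $\Theta$ and $B$ by subsets of $g_1\Theta g_2^{-1}$ and $g_2B$. So we may assume that there are an $(N-b_1)$-Frostman measure $\theta\in\mathcal M(\Theta)$, supported in a small chart of $G$ about $1$, and an $(m-b_2)$-Frostman measure $\nu\in\mathcal M(B\cap U)$, with $b_1+b_2$ as close to $\sigma$ as we wish. Fix $\alpha<d$ and $b_1/2<\tau\leq N$. By Lemma \ref{frost}, $\|\theta\|_{(-\tau)}<\infty$.

Let $\chi_1\in C_c^\infty(U)$ equal $1$ near $\spt\nu$. Let $\chi_2$ be a smooth cut-off function in the chart of $G$ which equals $1$ on $\spt\theta$. For a fixed unit vector $u\in L^2(M)$ consider the linear map
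$$Sv(g)=\chi_2(g)\langle\pi(g)(\chi_1v),u\rangle.$$
A left invariant derivative in $g$ acts on $\chi_1v$ as a first order differential operator with smooth coefficients. Proposition \ref{key} therefore gives $\|Sv\|_{(i)}\lesssim\|v\|_{(i-\alpha/2)}$ for $i=0$ and $i=N$, and by interpolation for $i=\tau$. Integrating $Sv$ against $\theta$ and taking the supremum over $u$ we get
\begin{equation}\label{conv}
\Big\|\int\pi(g)(\chi_1v)\,d\theta g\Big\|_2\lesssim\|v\|_{(\tau-\alpha/2)}.
\end{equation}

Put $q=2\tau+b_2-\alpha$. We can make $q$ arbitrarily close to $\sigma-d$, with $q<0$ in case (1) and $q>0$ in case (2). Let $\nu_\delta$ be the convolution of $\nu$ with a smooth non-negative approximate identity supported in $B(0,\delta)$. Lemma \ref{frost} gives $\|\nu_\delta\|_{(\tau-\alpha/2)}^2\lesssim1+\delta^{-q}$. Let $\gamma$ and $\gamma_\delta$ be the images of $\theta\times\nu$ and $\theta\times\nu_\delta$ under $(g,y)\mapsto gy$. Then $\gamma\in\mathcal M(\Theta B)$. The density of $\gamma_\delta$ is comparable to $\int\pi(g)\nu_\delta\,d\theta g$, so by \eqref{conv},
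$$\|\gamma_\delta\|_2^2\lesssim1+\delta^{-q}.$$
In case (1) it follows that the weak limit $\gamma$ has an $L^2$ density. In case (2) take $\delta=2^{-j}$. The maps $g\in\spt\theta$ are uniformly Lipschitz on $U$, so $\gamma(Q)\leq\gamma_\delta(CQ)$ for $Q\in\mathcal D_j$, where $CQ$ is the concentric cube enlarged by a constant factor. Hence $\sum_{Q\in\mathcal D_j}\gamma(Q)^2\lesssim2^{-j(m-q)}$, and $\dim\Theta B\geq m-q$ by \eqref{energy}.
\end{proof}

\subsection{Sharpness}
The trace form identifies the coadjoint orbits of $SL_n(\K)$ with conjugacy classes of traceless matrices. A non-zero class has dimension at least $\kappa(2n-2)$, with equality for the nilpotent matrices of rank one. So $d\geq\kappa(n-1)$ for every homogeneous space of $SL_n(\K)$.

\begin{cor}\label{flags}
Let $G=SL_n(\K)$.
\begin{itemize}
\item[(1)] Let $M$ be any manifold of partial or complete flags in $\K^n$. If $A,B\subset M$ are Borel sets and $\codim A+\codim B<\kappa(n-1)$, then $A\cap gB\neq\emptyset$ for positively many $g$. This can fail when the sum equals $\kappa(n-1)$.
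\item[(2)] Let $A,B\subset G$ be non-empty Borel sets and $\sigma=\codim A+\codim B$. If $\sigma<\kappa(n-1)$, then $AB$ has positive Haar measure, and otherwise $\codim AB\leq\sigma-\kappa(n-1)$. Both statements are sharp.
\end{itemize}
\end{cor}

\begin{proof}
The positive statements are Theorems \ref{thmP} and \ref{thmU}. A flag manifold fibres equivariantly over a Grassmannian, and taking preimages preserves codimension. So the example in Corollary \ref{grass} lifts to an example for (1). For (2), let $A$ be the stabilizer of a line $\ell$; it has codimension $\kappa(n-1)$. Let $B=\{g:g^{-1}\ell\in E\}$, where $E$ is a null set in projective space of any prescribed codimension between $0$ and $\kappa(n-1)$. Then $AB=B$ is a null set of codimension $\sigma-\kappa(n-1)$.
\end{proof}

Next we show that the second part of \eqref{D} is not an artefact of the proof.

\begin{cor}\label{contact}
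Let $M$ be the manifold of complete flags in $\R^3$ with $G=SL_3(\R)$, or the first Heisenberg group with the group $G$ generated by left translations, dilations and rotations about the centre. Then Theorem \ref{thmP} holds for $\sigma<2$, with
$$D(\sigma)=\min\{3-\sigma,\,4-2\sigma\}.$$
Neither the range of $\sigma$ nor the value $D(\sigma)$ can be improved.
\end{cor}

\begin{proof}
We check that $d_0=1$ and $d=2$. For flags, $\h^\perp$ consists of the strictly upper triangular matrices. None of them except $0$ is fixed by the connected diagonal group, and the corner matrix spans an invariant line of rank one matrices. This gives both values.

In the Heisenberg case $\g$ has a basis $X,Y,Z,P,P'$, where $P,P'$ span $\h$ and the non-zero brackets are
$$[X,Y]=Z,\quad[P,X]=X,\quad[P,Y]=Y,\quad[P,Z]=2Z,\quad[P',X]=Y,\quad[P',Y]=-X.$$
Let $\xi\in\h^\perp\setminus\{0\}$. If $(\xi(X),\xi(Y))\neq0$, then $d_0(\xi)=2$. Otherwise $d_0(\xi)=1$, and $\omega_\xi$ is non-degenerate on the span of $X,Y,P,Z$. In both cases $d(\xi)=2$.

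The threshold is sharp for flags by Corollary \ref{flags}. For the Heisenberg group, take the preimages of a point and of a null set of dimension $2$ under the projection to the plane. The bound $3-\sigma$ is sharp by Theorem \ref{thmG}(1), applied to sets with $\dim(A\times B)=\dim A+\dim B$.

It remains to show that $4-2\sigma$ is sharp. We use only that $G$ preserves a contact structure, and sets made of horizontal plates, in the spirit of \cite{BRS}. Take Darboux coordinates $(x,p,y)$ on a neighbourhood of $[0,1]^3$, in which the contact planes are $dy=p\,dx$. Fix $1/2\leq b<1$. For $\rho>0$ divide the $(x,p)$-plane into squares of side $\rho$, and let $(x_0,p_0)$ denote the lower left corner of the square containing $(x,p)$. Put
$$E(\rho)=\{(x,p,y)\in[0,1]^3:\dist(y-p_0(x-x_0),\rho^{2-2b}\mathbb Z)\leq\rho^2\},$$
and let $A=\bigcap_jE(\rho_j)$, where $\rho_j$ decreases to $0$ very fast. Each segment $\{(x,p)\}\times[0,1]$ meets $A$ in a Cantor set of dimension $1-b$, see \cite[Example 4.6]{F2}. So $\dim A\geq3-b$ by the slicing inequality. Equality holds because $E(\rho)$ is covered by $\lesssim\rho^{2b-6}$ balls of radius $\rho^2$.

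Let $\Pi(z,\rho)$ be the set of points within distance $\rho$ of $z$ and within distance $\rho^2$ of the affine contact plane through $z$. The set $E(\rho)$ is covered by $\lesssim\rho^{2b-4}$ plates $\Pi(z,C\rho)$. Restrict $g$ to a compact subset of $G$. If $\Pi(z,C\rho)$ meets $g\Pi(z',C\rho)$, then $gz'\in\Pi(z,C'\rho)$ by Taylor's formula, since $g$ preserves the contact planes. This confines $g$ to a set of measure $\lesssim\rho^4$. So the number of intersecting pairs of plates has integral $\lesssim\rho^{4b-4}$ in $g$. By Fatou's lemma, for almost all $g$ and infinitely many $j$, the set $A\cap gA$ is covered by $\lesssim_g\rho_j^{4b-4}$ sets of diameter $\lesssim\rho_j$. Hence $\dim A\cap gA\leq4-4b=4-2\sigma$, where $\sigma=2\codim A$.
\end{proof}

Finally, we determine which spaces have an intersection theorem at all.

\begin{cor}\label{dich}
Let $G$ be connected. If $\g=\h+[\g,\g]$, then any two Borel sets with $\codim A+\codim B<1$ satisfy $A\cap gB\neq\emptyset$ for positively many $g$. Otherwise there is a Borel set $A$ of codimension zero with $A\cap gA=\emptyset$ for almost all $g$.
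\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{numbers} and Theorem \ref{thmP}. Suppose that $\xi\neq0$ vanishes on $\h+[\g,\g]$. Then $\xi$ is $\Ad$-invariant. It defines a nowhere vanishing $G$-invariant $1$-form on $M$ whose value on the vector field generated by $X\in\g$ is the constant $\xi(X)$. By Cartan's formula this form is closed, so it equals $d\Phi$ on a small ball. Let $A=\Phi^{-1}(E)$, where $E$ is a compact subset of the range of $\Phi$ such that $\dim E=1$ and $E-E$ has length zero. The function $\Phi(gy)-\Phi(y)$ is locally independent of $y$ and has non-zero differential in $g$. It takes a value in $E-E$ when $y,gy\in A$. So $\{g:A\cap gA\neq\emptyset\}$ is contained in a countable union of null sets.
\end{proof}

\section{Further discussion and open problems}

\subsection{Other simple groups}
Suppose that the complexification of $\g$ is simple, with dual Coxeter number $h^\vee$. The smallest non-zero coadjoint orbit of the complex group is the minimal nilpotent orbit, and its dimension is $2h^\vee-2$, see \cite{W}. Thus Theorems \ref{thmP} and \ref{thmU} apply with $d\geq h^\vee-1$ to every homogeneous space of $G$. Corollary \ref{flags} shows that this is the exact threshold for the flag manifolds of $SL_n(\R)$. We do not know the exact threshold for the Lagrangian Grassmannians. There the covectors with the smallest orbits are the symmetric matrices of rank one. This cone contains no planes, and its curvature may allow an improvement.

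\subsection{Distance sets}
For $A,B\subset M$ the set
$$\Delta(A,B)=\{g^{-1}y:go\in A,\ y\in B\}$$
records the relative positions of the pairs in $A\times B$. It equals $\Theta B$ for $\Theta=\{g^{-1}:go\in A\}$, and $\codim\Theta=\codim A$. By Theorem \ref{thmU}, $\Delta(A,B)$ has positive measure when $\codim A+\codim B<d$. For the rigid motions of $\R^n$ it is the union of the spheres about $0$ with radii $|x-y|$, $x\in A$, $y\in B$, and we recover Falconer's bound $(n+1)/2$ from \cite{F1}. In a symmetric space of higher rank we get the corresponding statement for the vector valued distance.

\subsection{The exact threshold}
Let $\tau(G,M)$ be the supremum of the numbers $\sigma$ such that any two Borel sets with $\codim A+\codim B<\sigma$ meet for positively many $g$. We have proved that $\tau\geq d$, with equality in the cases of Corollaries \ref{flags} and \ref{contact}, and for connected $G$ when $d=0$. Equality does not always hold: for rigid motions $d=n-1$, while $\tau=n$ by \cite{MPST}. That proof uses the Kakeya estimate in three dimensions and decoupling. Can $\tau$ always be computed from the pair $(\g,\h)$? Natural cases to consider next are the higher Heisenberg groups, and the groups $K\ltimes\R^n$ where $K$ is compact and irreducible but not transitive on the unit sphere.

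\begin{thebibliography}{MPST}

\bibitem[BRS]{BRS} Z. M. Balogh, M. Rickly and F. Serra Cassano, Comparison of Hausdorff measures with respect to the Euclidean and the Heisenberg metric, \emph{Publ. Mat.} 47 (2003), 237--259.

\bibitem[BISG]{BISG} R. Boutonnet, A. Ioana and A. Salehi Golsefidy, Local spectral gap in simple Lie groups and applications, \emph{Invent. Math.} 208 (2017), 715--802.

\bibitem[EIT]{EIT} S. Eswarathasan, A. Iosevich and K. Taylor, Intersections of sets and Fourier analysis, \emph{J. Anal. Math.} 128 (2016), 159--178.

\bibitem[F1]{F1} K. J. Falconer, On the Hausdorff dimensions of distance sets, \emph{Mathematika} 32 (1985), 206--212.

\bibitem[F2]{F2} K. J. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, second edition, Wiley, 2003.

\bibitem[G]{G} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

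\bibitem[H]{H} L. H\"ormander, Oscillatory integrals and multipliers on $FL^p$, \emph{Ark. Mat.} 11 (1973), 1--11.

\bibitem[Ka]{Ka} J.-P. Kahane, Sur la dimension des intersections, in \emph{Aspects of Mathematics and its Applications}, North-Holland, 1986, 419--430.

\bibitem[Kl]{Kl} S. L. Kleiman, The transversality of a general translate, \emph{Compositio Math.} 28 (1974), 287--297.

\bibitem[M1]{M1} P. Mattila, Hausdorff dimension and capacities of intersections of sets in $n$-space, \emph{Acta Math.} 152 (1984), 77--105.

\bibitem[M2]{M2} P. Mattila, On the Hausdorff dimension and capacities of intersections, \emph{Mathematika} 32 (1985), 213--217.

\bibitem[M3]{M3} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[M4]{M4} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem[M5]{M5} P. Mattila, Hausdorff dimension and projections related to intersections, arXiv:2005.04947.

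\bibitem[M6]{M6} P. Mattila, Hausdorff dimension of plane sections and general intersections, arXiv:2310.07538.

\bibitem[MPST]{MPST} P. Mattila, T. Pham, C.-Y. Shen and D. T. Tran, Hausdorff dimension of intersections under rigid motions, arXiv:2612.44737.

\bibitem[MOS]{MOS} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, Maximal disjoint Schubert cycles in rational homogeneous varieties, \emph{Math. Nachr.} 297 (2024).

\bibitem[NV]{NV} P. D. Nelson and A. Venkatesh, The orbit method and analysis of automorphic forms, \emph{Acta Math.} 226 (2021), 1--209.

\bibitem[PST]{PST} T. Pham, C.-Y. Shen and D. T. Tran, On Mattila's intersection problem in the plane: sharp dimension and positive measure of rotated difference sets, arXiv:2610.16114.

\bibitem[dS]{dS} N. de Saxc\'e, Trou dimensionnel dans les groupes de Lie compacts semisimples via les s\'eries de Fourier, \emph{J. Anal. Math.} 120 (2013), 311--331.

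\bibitem[W]{W} W. Wang, Dimension of a minimal nilpotent orbit, \emph{Proc. Amer. Math. Soc.} 127 (1999), 935--936.

\end{thebibliography}

\end{document}
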